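\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}

\title{The Galois group of $p$-norm optimization over a variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

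\begin{document}

\begin{abstract}
The $p$-norm distance degree of a variety $X$ counts the complex critical points of the problem of finding the point of $X$ nearest to general data. We compute the Galois group of these points. For every irreducible variety, every $p\ge2$ and general weights, it is an explicit product of symmetric groups. Our main result involves no general weights. For every variety satisfying an explicit condition on its tangent spaces, and every $p$ that is large in terms of its degree and ambient dimension, the group of the standard $p$-norm acts as the full symmetric group on each component of the critical correspondence. Neither smoothness nor transversality is assumed. As an application, we show that for large $p$ the best low-rank approximation of a typical rational matrix in the entrywise $p$-norm cannot be expressed by radicals.
\end{abstract}

\maketitle

\section{Introduction}

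Given a real variety $X^\R\subset\R^n$, data $u\in\R^n$, positive weights $\lambda_i$ and an integer $p\ge2$, consider the problem
\begin{equation}\label{eq:problem}
\min_{x\in X^\R}\ \sum_{i=1}^n\lambda_i|u_i-x_i|^p\,.
\end{equation}
Following Kubjas, Kuznetsova and Sodomaco \cite{KKS}, we pass to an irreducible complex variety $X\subset\C^n$ and to the critical points of $\sum_i\lambda_i(u_i-x_i)^p$ on its smooth locus $X_\sm$. We allow any $\lambda\in(\C^*)^n$, which accounts for the signs that arise when $p$ is odd. For general $u$ there is a fixed finite number $N$ of critical points. For $\lambda=(1,\dots,1)$ this is the $p$-norm distance degree $\deg_p(X)$, and for $p=2$ it is the Euclidean distance (ED) degree \cite{DHOST}.

The number $N$ is meant to measure the algebraic complexity of the optimal solution, but by itself it is only an upper bound. The true complexity is recorded by the Galois group $G\subset S_N$ of the critical points over $\C(u)$, which is also their monodromy group.

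\begin{example}\label{ex:intro}
Let $X$ consist of the $a\times b$ matrices of rank at most $r$, where $1\le r<a\le b$. For $p=2$ and unit weights there are $\binom ar$ critical points. By the Eckart--Young theorem all of them come from one eigenvalue problem of size $a$, and $G=S_a$. For $a=b=3$ and $r=1$, general weights raise $N$ from $3$ to $39$ \cite{OSS}. One would like to know whether a shortcut of Eckart--Young type survives a change of the weights or of $p$. In this case the results below give $G=S_{39}$ for general weights, and $G=S_N$ with $N\ge p-2$ for unit weights and all large $p$.
\end{example}

Our hypotheses concern only the tangent spaces of $X$ and do not involve $p$.

\begin{definition}\label{def:admissible}
An irreducible variety $X\subset\C^n$, $n\ge2$, is \emph{indecomposable} if it is not a product $X'\times X''$ with respect to a partition of the coordinates. It is \emph{admissible} if it is indecomposable and one of the following holds.
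\begin{enumerate}
\item $X=\mathbb V(g)$ is a hypersurface with $g$ irreducible, and no nontrivial Laurent monomial of degree zero in $\partial_1g,\dots,\partial_ng$ is constant on $X$.
\item $\operatorname{codim}X\ge2$, and for each plane $\Pi$ spanned by two vectors with at most two nonzero entries each, $T_xX\cap\Pi=0$ for general $x\in X$.
\end{enumerate}
\end{definition}

Admissible varieties include all plane curves other than lines, all non-planar curves with no constant coordinate, and the varieties of Example~\ref{ex:intro} with $r\le a-2$. Let $\kappa$ be the number of irreducible components of the correspondence of pairs $(x,u)$ with $x$ critical for $u$. It does not depend on $\lambda$, it equals $1$ for $p=2$, and it is computed in Lemma~\ref{lem:kummer}.

\begin{theorem}\label{thm:main}
For all $n$ and $d$ there is an integer $p_0=p_0(n,d)$ with the following property. Let $X\subset\C^n$ be admissible of degree at most $d$, let $p\ge p_0$, and let $\lambda\in(\C^*)^n$ be arbitrary. Then
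\[
G=S_{N_1}\times\dots\times S_{N_\kappa}\,,
\]
where $N_j$ is the number of critical points on the $j$-th component. If $\operatorname{codim}X\ge2$, then $\kappa=1$ and $G=S_N$.
\end{theorem}

Some lower bound on $p$ in terms of $d$ is necessary, see Example~\ref{ex:sphere}. Our proof uses compactness and gives no value for $p_0$. If the weights are general, then neither admissibility nor a bound on $p$ is needed.

\begin{theorem}\label{thm:weights}
Let $X$ be indecomposable and $p\ge2$. For all $\lambda$ in a dense Zariski open set, $G=(S_{N/\kappa})^\kappa$. In particular, $G=S_N$ for $p=2$.
\end{theorem}

The group of a product is the product of the groups, so Theorem~\ref{thm:weights} determines $G$ for general weights on every irreducible variety.

Most work on algebraic optimization computes the number $N$, see \cite{NR,DHOST,OSS,MRW}. Critical points of $p$-norms were studied in \cite{FS} and \cite{KKS}. The latter paper expresses $\deg_p(X)$ in polar classes under a transversality hypothesis. Galois groups were applied to geometric optimization by Bajaj \cite{Bajaj}. Duff \cite{Duff} introduced the Galois width as a refinement of the algebraic degree, and exhibited a surface of ED degree $8$ whose nearest point problem is solvable by radicals. Duff and Lee \cite{DL} certify monodromy computations for individual problems and record the expectation that most nearest point problems have full symmetric monodromy. Theorem~\ref{thm:weights} proves a precise form of this. The closest general theorems we know concern families with general coefficients, such as sparse systems \cite{Esterov}, linear projections \cite{PS}, and restrictions to general level sets \cite{BBBY}. They do not apply to a fixed variety with a fixed norm.

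The proof of Theorem~\ref{thm:weights} follows the method of Harris \cite{Harris}, which combines double transitivity with a transposition. In Theorem~\ref{thm:main} there are no weights to vary, and a large exponent takes their place. We use the differential-algebraic method of Ax \cite{Ax} to show that two different ramification divisors cannot lie over the same focal hypersurface. Related uses of general or large exponents appear in \cite{Zilber,BKW,FMZ}. The connectedness theorem of Fulton and Hansen \cite{FH} then shows that the resulting transpositions generate the group.

The paper is organized as follows. Section~\ref{sec:corr} describes the correspondence and its ramification. Theorem~\ref{thm:weights} is proved in Section~\ref{sec:weights}. Section~\ref{sec:powers} contains the lemma on large powers, and Section~\ref{sec:main} the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:optimal} we return to the optimal solution of \eqref{eq:problem}.

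\section{The \texorpdfstring{$p$}{p}-norm correspondence and its ramification}\label{sec:corr}

\subsection{The correspondence}
Put $q=p-1$, $m=\dim X$ and $c=n-m$. Products, quotients and integer powers of vectors are taken entrywise, and $v\cdot w=\sum_iv_iw_i$. For $e\in\Z^n$, the symbol $y^e$ denotes a Laurent monomial. The standard basis vectors are $\varepsilon_1,\dots,\varepsilon_n$, and $H=\{e\in\Q^n:\sum_ie_i=0\}$.

For $x\in X_\sm$ write $T_x=T_xX$ and $N_x=T_x^\perp$. The conormal variety $\Lambda$ is the closure of $\{(x,\xi):x\in X_\sm,\ \xi\in N_x\}$. It is irreducible of dimension $n$ and Lagrangian for $\sum_idx_i\wedge d\xi_i$. A subvariety of $\Lambda$ is \emph{conic} if it is stable under scaling $\xi$. Define
\[
\F=\{(x,y)\in\C^n\times\C^n:(x,y^q)\in\Lambda\}\,,\qquad \pi(x,y)=x+y\,.
\]
The map $\F\to\Lambda$ is finite and flat, so each component of $\F$ has dimension $n$ and dominates $\Lambda$. Thus $\F$ is the $p$-norm correspondence of \cite{KKS}, written in the coordinates $y=u-x$. For the weights $\lambda=\mu^{-q}$, the critical points of general data $u$ are the solutions in $\F$ of
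\begin{equation}\label{eq:critical}
x+\mu y=u\,.
\end{equation}
The orbits of $G$ are the sets of solutions on the individual components of $\F$.

If $X=X'\times X''$, then the set of critical points and its Galois group are both products. A factor in $\C^1$ has a single critical point. From now on we assume that $X$ is indecomposable. Then no $x_i$ is constant on $X$, and no $\xi_i$ vanishes identically on $\Lambda$.

\begin{lemma}\label{lem:kummer}
The number $\kappa$ of components of $\F$ is the number of $e\in(\Z/q\Z)^n$ such that $\xi^e$ is a $q$-th power in $\C(\Lambda)$. Multiplying $y$ by vectors of $q$-th roots of unity permutes the components transitively.
\end{lemma}

\begin{proof}
This is Kummer theory for the algebra $\C(\Lambda)[y]/\langle y_i^q-\xi_i\rangle$.
\end{proof}

\subsection{Ramification}
Let $z=(x,\xi)\in\Lambda$ with $x\in X_\sm$. There is a symmetric form $B_z$ on $T_x$ such that
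\[
T_z\Lambda=\{(v,w):v\in T_x,\ w\cdot v'=B_z(v,v')\text{ for all }v'\in T_x\}\,.
\]
We regard a vector $D$ as a diagonal bilinear form and set $P_z(D)=\det(D|_{T_x}+B_z)$. This polynomial is defined up to a nonzero factor. By the Cauchy--Binet formula its leading form is
\begin{equation}\label{eq:Q}
Q_x(D)=\det(D|_{T_x})=\sum_{|I|=c}\Delta_I^2\prod_{k\notin I}D_k\,,
\end{equation}
where the $\Delta_I$ are the Pl\"ucker coordinates of $N_x$. We call $I$ a \emph{basis} if $\Delta_I\ne0$, that is, if the $\xi_k$ with $k\in I$ form a basis of the linear forms on $N_x$.

At a point $(x,y)\in\F$ we always write $\xi=y^q$, $z=(x,\xi)$ and $D=qy^{q-1}$. The kernel of $d\pi$ consists of the vectors $(v,-v)$ with $(v,-Dv)\in T_z\Lambda$. Hence, if $P_z(D)\ne0$, then $\F$ is smooth and $\pi$ is \'etale at $(x,y)$. If all $y_i$ are nonzero, then $\F$ is smooth, $D=q\xi/y$, and the Jacobian of $\pi$ is a unit times $P_z(D)$. For the map $x+\mu y$ one replaces $D$ by $D/\mu$.

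The next two lemmas hold over any algebraically closed field of characteristic zero. For $S\subset[n]$, let $W_S$ be the space of pairs $(v,w)$ supported on $S$.

\begin{lemma}\label{lem:indec}
Let $x\in X$ be general and let $z=(x,\xi)$ be any point of $\Lambda$ over $x$.
\begin{enumerate}
\item A diagonal matrix that preserves $N_x$ is scalar.
\item If $\emptyset\ne S\ne[n]$, then $\dim(T_z\Lambda\cap W_S)<|S|$.
\item Let $z$ be defined over a field $k$. Let $D$ have nonzero entries in an extension of $k$, with $P_z(D)=0$ and $\td_kk(D)=n-1$. Up to scaling there is a unique nonzero $\tau=(v,-\eta)\in T_z\Lambda$ with $\eta=Dv$. Its entries are nonzero, and $[\tau]$ is a generic point of $\PP(T_z\Lambda)$ over $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $T_x$ split along a partition of the coordinates, then the dimensions of the two projections of $X$ would add up to $m$, and $X$ would be their product. So $T_x$ and $N_x$ do not split, which gives (1).

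The space $T_z\Lambda\cap W_S$ is isotropic in $W_S$. If it had dimension $|S|$, then it would be Lagrangian in $W_S$. Then $T_z\Lambda$, and hence $T_x$, would split. This gives (2).

In (3), the vectors $v$ and $\eta$ have the same support $S$, and $[\tau]$ determines $D_S$. If $S\ne[n]$, then (2) gives $\td_kk(D)\le(|S|-2)+(n-|S|)=n-2$. So every nonzero solution has full support, and the solutions form a line. Finally $D=\eta/v$, so $[\tau]$ has transcendence degree $n-1$.
\end{proof}

\begin{lemma}\label{lem:adm}
Let $X$ be admissible and let $z=(x,\xi)\in\Lambda$ be general.
\begin{enumerate}
\item If $c\ge2$, then $\xi_1,\dots,\xi_n$ are pairwise non-proportional linear forms on $N_x$.
\item No monomial $\xi^e$ with $e\ne0$ is constant on $\Lambda$.
\item Write the vectors of $T_z\Lambda$ as $(v,-\eta)$. If $\eta^e$ agrees on $T_z\Lambda$ with a constant times a product of powers of nonzero linear forms in $v$, then $e=0$.
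\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Definition~\ref{def:admissible} for the coordinate planes. Part (2) is the definition if $c=1$, and follows from (1) and unique factorization if $c\ge2$.

For (3), note that $(0,\xi)\in T_z\Lambda$, so no $\eta_i$ is a linear form in $v$. If $d\xi_i=\theta\,d\xi_j$ on $T_z\Lambda$ with $i\neq j$, then evaluating at $(0,\xi)$ gives $\theta=\xi_i/\xi_j$. Thus $d(\xi_i/\xi_j)=0$, against (2). So the $\eta_i$ are pairwise non-proportional, and unique factorization applies.
\end{proof}

\section{The Galois group for general weights}\label{sec:weights}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Treat $u$ and $\mu$ as variables and consider the solutions of \eqref{eq:critical} over $\overline{\C(u,\mu)}$. Each is a generic point of a component $\F_j$ of $\F$. Since $P_z\ne0$, every component contains a solution. Let $\widehat G$ be the Galois group of the solutions over $\C(u,\mu)$, and let $G_0$ be the normal subgroup obtained over $\overline{\C(\mu)}(u)$. By specialization, $G=G_0$ for general complex $\mu$. By Lemma~\ref{lem:kummer}, all components contain the same number $N/\kappa$ of solutions. We may assume that this number is at least $2$.

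\emph{Double transitivity.} Let $(x,y)$ and $(x',y')$ be distinct solutions, and put $S=\{i:y_i=y_i'\}\ne[n]$. Then $x_S=x'_S$, and $\mu_i=(x'_i-x_i)/(y_i-y'_i)$ for $i\notin S$. Therefore
\[
2n\le\td\C(x,y,x',y')+|S|\le 2n-\td\C(x_S,y_S)+|S|\,.
\]
If $S\ne\emptyset$, then Lemma~\ref{lem:indec}(2) gives $\td\C(x_S,y_S)=n-\dim(T_z\Lambda\cap W_{[n]\setminus S})>|S|$, which is impossible. So distinct solutions differ in every $y_i$. They form a generic point of a product $\F_j\times\F_{j'}$, and $(u,\mu)$ is a fixed rational function of that point. As $\F_j\times\F_j$ is irreducible, $\widehat G$ is doubly transitive on the solutions in $\F_j$.

\emph{A transposition.} Fix $i$, and let $k_i$ be the algebraic closure of $\C(u_l,\mu_l:l\ne i)$. The equations \eqref{eq:critical} with $l\ne i$ define a curve in $\F$ over $k_i$. The solutions are its intersections with $x_i+\mu_iy_i=u_i$, and each component of the curve contains one. Since the solutions have distinct $y_i$, the curve maps birationally to a reduced curve $\Gamma_i$ in the $(x_i,y_i)$-plane.

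Suppose that a component of $\Gamma_i$ coming from $\F_j$ is not a line. For some value of $u_i$, the line $x_i+\mu_iy_i=u_i$ is tangent to it at a generic point. By biduality this line is simply tangent there, and it meets $\Gamma_i$ transversally elsewhere, avoiding any given finite set of points. The local monodromy in $u_i$ is then a transposition of two solutions in $\F_j$, and it belongs to $G_0$. Conjugating by $\widehat G$, we find that $G_0$ contains all such transpositions.

Otherwise, for every $i$, all components of $\Gamma_i$ coming from $\F_j$ are lines. Then a solution in $\F_j$ is rational over $k_i(u_i,\mu_i)$. The extension of $\C(u,\mu)$ that it generates is therefore unramified at every irreducible polynomial involving $u_i$ or $\mu_i$. This holds for all $i$, so by purity the extension defines an \'etale cover of $\C^{2n}$. Hence it is trivial, against $N/\kappa\ge2$.
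\end{proof}

\section{Large powers in function fields}\label{sec:powers}

Fix integers $q_\nu\to\infty$ and extensions $C_\nu\subset K_\nu$ of algebraically closed fields of characteristic zero. Let $C\subset K$ be their ultraproducts along a nonprincipal ultrafilter; ``almost all $\nu$'' refers to this ultrafilter. The element $q=(q_\nu)\in C$ is transcendental over $\Q$. For $a=(a_\nu)\in K$ we write $a^q=(a_\nu^{q_\nu})$.

Varieties $X_\nu\subset C_\nu^n$ of bounded degree define a variety $X$ over $C$. Dimension, irreducibility, singular loci, tangent spaces and conormal varieties are compatible with this construction, by \L o\'s's theorem and the bounds in \cite{DS}. In particular, if the $X_\nu$ are admissible then so is $X$.

The equation $b=a^q$ has unbounded degree, so it need not impose any algebraic relation over $C$. It leaves a trace in the differentials. Let $\Omega^\flat$ be the ultraproduct of the spaces $\Omega_{K_\nu/C_\nu}$. The natural $K$-linear map $\Omega_{K/C}\to\Omega^\flat$ kills $db/b-q\,da/a$. For a finite tuple $t$ in $K$, let $\rk(t)$ be the dimension of the span of $dt$ in $\Omega^\flat$. It equals $\td_{C_\nu}C_\nu(t_\nu)$ for almost all $\nu$, and it is at most $\td_CC(t)$.

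The next lemma is an adaptation of the argument of Ax \cite{Ax}. We use the following fact \cite[Proposition~4]{Ros}: for $C\subset K$ of characteristic zero with $C$ algebraically closed, the map $C\otimes_\Z(K^*/C^*)\to\Omega_{K/C}$ given by $\gamma\otimes a\mapsto\gamma\,da/a$ is injective.

\begin{lemma}\label{lem:ax}
Let $a_1,\dots,a_k\in K^*$, $b_i=a_i^q$ and $\omega_i=db_i/b_i-q\,da_i/a_i\in\Omega_{K/C}$. Put
\[
E=\{e\in\Z^k:a^e\in C\}=\{e\in\Z^k:b^e\in C\}\,.
\]
\begin{enumerate}
\item For $f\in K^k$, we have $\sum_if_i\omega_i=0$ if and only if $f\in E\otimes K$.
\item If $C(t)$ contains all $a_i$ and $b_i$, then $\td_CC(t)\ge\rk(t)+k-\rank E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ultraproducts of $C_\nu$-derivations of $K_\nu$ are derivations of $K$, and their common field of constants is $C$. The $\omega_i$ are closed and vanish on each such derivation $\partial$, so their Lie derivatives along $\partial$ vanish. Thus $\sum f_i\omega_i=0$ implies $\sum(\partial f_i)\omega_i=0$. A relation of minimal support with one coefficient equal to $1$ therefore has all its coefficients in $C$. Such relations span all relations.

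Let $\alpha,\beta\colon\Q^k\to\Q\otimes(K^*/C^*)$ be given by $e\mapsto a^e$ and $e\mapsto b^e$. By the fact quoted above, the relations over $C$ form the kernel of $\beta-q\alpha$ on $C^k$. Both maps vanish on $E$, and $\alpha$ is injective modulo $E\otimes\Q$. Since $q$ is transcendental, $\beta-q\alpha$ is injective modulo $E\otimes C$. This proves (1).

The span of $dt$ in $\Omega_{K/C}$ has dimension $\td_CC(t)$. It contains the span of the $\omega_i$, which has dimension $k-\rank E$ and maps to zero in $\Omega^\flat$. This proves (2).
\end{proof}

Let $V_z\subset\C^n$ denote the image of $d\xi\colon T_z\Lambda\to\C^n$.

\begin{lemma}\label{lem:nonzero}
Let $X$ be admissible of degree at most $d$, and let $q$ be large in terms of $n$ and $d$. Then $P_z(D)$, $\partial P_z/\partial D_1$, $Q_x(D)$ and $\det(D^{-1}|_{V_z})$ are nonzero at the general point of each component of $\F$.
\end{lemma}

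\begin{proof}
By the Cauchy--Binet formula, and since $x_1$ is not constant, these are nonzero Laurent polynomials in $D$. Take a sequence of counterexamples with $q_\nu\to\infty$. Let $C_\nu=\C$, let $K_\nu$ be the algebraic closure of the function field of the offending component, and let $(x,y)$ be the ultraproduct of the generic points. Then $\rk(z)=n$, so $z$ is generic in $\Lambda$ over $C$. By Lemma~\ref{lem:adm}(2), the lattice $E$ of $y$ is zero. Lemma~\ref{lem:ax} gives $\td_CC(z,y)=2n$. So the entries of $D$ are algebraically independent over $C(z)$, a contradiction.
\end{proof}

\section{The Galois group for large \texorpdfstring{$p$}{p}}\label{sec:main}

Rescaling the coordinates by $p$-th roots of the $\lambda_i$ preserves the degree and admissibility. We may therefore take $\lambda=\mu=(1,\dots,1)$. We also assume $q\ge2$.

\subsection{Monodromy around a focal hypersurface}

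\begin{proposition}\label{prop:fold}
Let $X$ be admissible of degree at most $d$, and let $q$ be large in terms of $n$ and $d$. Let $R\subset\F$ be a prime divisor that dominates $X$, is not the section $y=0$, and on which $P_z(D)$ vanishes. Then $\Sigma=\overline{\pi(R)}$ is a hypersurface, and the local monodromy of the $N$ critical points around $\Sigma$ is a transposition.
\end{proposition}

Suppose that this fails for a sequence $(X_\nu,q_\nu,R_\nu)$ with $q_\nu\to\infty$. Let $C_\nu=\C$ and $K_\nu=\overline{\C(R_\nu)}$. Let $(x,y)$ be the ultraproduct of the generic points of the $R_\nu$, and put $u=x+y$. Lemma~\ref{lem:generic} shows that this point is as general as possible. Lemma~\ref{lem:simple} shows that two critical points are exchanged along $R_\nu$. Lemmas~\ref{lem:finite} and~\ref{lem:infinite} show that all the others are fixed.

\begin{lemma}\label{lem:generic}
All $y_i$ are nonzero, and $y^e\notin C$ for $e\ne0$. The point $z$ is generic in $\Lambda$ over $C$, and $D$ has transcendence degree $n-1$ over $C(z)$.
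\end{lemma}

\begin{proof}
Let $S$ be the support of $y$, and let $E\subset\Z^S$ be the lattice of $y_S$. We have $\rk(x)=m$ and $\rk(z)=n-1$. So $x$ is generic in $X$, and Lemma~\ref{lem:ax} gives
\begin{equation}\label{eq:count}
\td_CC(z,y)\ge n-1+|S|-\rank E\,.
\end{equation}
Since $P_z$ is a nonzero polynomial that vanishes at $D$, the lemma follows if $S=[n]$ and $E=0$.

In any other case $z$ satisfies $\xi_i=0$ or $\xi^e\in C$ with $e\ne0$. It is then the generic point of a prime divisor $\Lambda_0\subset\Lambda$ defined over $C$. By \eqref{eq:count}, $D_S=q\xi_S/y_S$ is generic over $C(z)$ in a coset
\[
\Theta=\{D_S:D_S^e=\gamma_e\text{ for all }e\in E\}\,,\qquad\gamma_e\in C^*\,.
\]
Also $D_i=0$ for $i\notin S$. Thus $P_z$ vanishes on $\Theta$.

Suppose that $\Lambda_0$ is not conic. Then $S=[n]$, $E=\Z e$ with $e\notin H$, and $z$ is generic up to scaling $\xi$. Lemma~\ref{lem:indec}(3) applies to $D$ and shows that $(\eta/v)^e$ is constant on $T_z\Lambda$. This contradicts Lemma~\ref{lem:adm}(3).

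So $\Lambda_0$ is conic. Then $c\ge2$, because $R_\nu$ is not the zero section, and $E\subset H$. The coset $\Theta$ is stable under scaling, so $Q_x$ vanishes on it. Let $a\in\Z^S$ be orthogonal to $E$, and substitute $t^{a_k}D_k$ for $D_k$ in \eqref{eq:Q}. By Lemma~\ref{lem:adm}(1) at most one index lies outside $S$, and only the bases containing it contribute. The terms of the bases $I$ that maximize $\sum_{k\in I\cap S}a_k$ must cancel. By the greedy algorithm there is only one such basis when the entries of $a$ are distinct. Hence $\varepsilon_i-\varepsilon_j\in E$ for some $i\ne j$, and the fibre of $\Lambda_0$ over $x$ is a hyperplane $\xi_i=\theta\xi_j$ in $N_x$ with $\theta\in C^*$.

Let $b\in C^n$ have at most two nonzero entries and satisfy $b\cdot\xi=0$ on $\Lambda_0$. Then $b$ is a multiple of $\varepsilon_i-\theta\varepsilon_j$, since otherwise $T_x$ would meet the plane spanned by these two vectors. It follows that $S=[n]$, and that $a_i=a_j$ is the only tie for general $a$.

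Let $J$ be the set of $k$ such that $\xi_k$ lies in the span of $\xi_i,\xi_j$ on $N_x$. These are the coordinates that become proportional to $\xi_i$ on the hyperplane. By unique factorization on the hyperplane, the indicator vector of $J$ is orthogonal to $E$. So we may choose $a$ whose largest entries are those indexed by $J$. An optimal basis then consists of two heaviest elements of $J$ and a uniquely determined set $I'$ disjoint from $J$. It is unique unless exactly one $k\in J$ is heavier than $i$ and $j$. In that case the optimal bases are $I_i=I'\cup\{k,i\}$ and $I_j=I'\cup\{k,j\}$, and cancellation means
\[
\Delta_{I_i}^2D_j+\Delta_{I_j}^2D_i=0\,.
\]
Write $\xi_j=\alpha\xi_i+\beta\xi_k$ on $N_x$. Then $\alpha^2=\Delta_{I_j}^2/\Delta_{I_i}^2=-D_j/D_i\in C$, so $\alpha\in C$. Thus $T_x$ meets the plane spanned by $\varepsilon_j-\alpha\varepsilon_i$ and $\varepsilon_k$, which is defined over $C$. This contradicts admissibility.
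\end{proof}

Let $\tau=(v,-\eta)$ be given by Lemma~\ref{lem:indec}(3), so that $\eta y=q\xi v$. Let $\omega_i=d\xi_i/\xi_i-q\,dy_i/y_i$. Since $\Lambda$ is Lagrangian, $\eta\cdot dx+v\cdot d\xi=0$. Substituting $dy_i=(y_i/q)(d\xi_i/\xi_i-\omega_i)$ into $du=dx+dy$ gives the basic identity
\begin{equation}\label{eq:basic}
\eta\cdot du=-\frac1q\sum_i\eta_iy_i\,\omega_i\quad\text{in }\Omega_{K/C}\,.
\end{equation}
We have $\sum_i\eta_iy_i=q\,\xi\cdot v=0$. This is the only rational linear relation among the $\eta_iy_i$:
\begin{equation}\label{eq:span}
\text{if }V\subset\Q^n\text{ is a subspace and }\eta y\in V\otimes K,\text{ then }H\subset V\,.
\end{equation}
Indeed, if $a\perp V$ then $\sum_ia_i\xi_iv_i=0$. As $\xi$ and $[v]$ are generic, this means $aN_x\subset N_x$. So $a$ is scalar by Lemma~\ref{lem:indec}(1).

\begin{lemma}\label{lem:simple}
For almost all $\nu$, the variety $\Sigma_\nu$ is a hypersurface with conormal vector $\eta_\nu$, and $\pi$ has ramification index $2$ along $R_\nu$.
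\end{lemma}

\begin{proof}
Let $C'_\nu$ be the algebraic closure of $\C(u_\nu)$ in $K_\nu$, and let $C'$ be the ultraproduct. In $\Omega_{K/C'}$ the left side of \eqref{eq:basic} vanishes. Lemma~\ref{lem:ax} over $C'$ and \eqref{eq:span} give $\xi_1/\xi_2\in C'$. If $\pi$ contracted $R_\nu$ for almost all $\nu$, then there would be nonzero $C'_\nu$-derivations $\partial$ of $K_\nu$. The vector $(\partial x,\partial\xi)$ would be a nonzero multiple of $\tau$, so $\eta_1/\eta_2=\xi_1/\xi_2$. This contradicts Lemma~\ref{lem:adm}(3), as $[\tau]$ is generic. Hence $\Sigma_\nu$ is a hypersurface. Its conormal vector is $\eta_\nu$, by the image of \eqref{eq:basic} in $\Omega^\flat$.

By Lemma~\ref{lem:generic}, $(z,y)$ is a generic point over $C$ of the hypersurface $P_z(q\xi/y)=0$ in the product of $\Lambda$ with the torus of $y$. The derivative $\partial P_z/\partial D_i$ is a nonzero multiple of $v_i^2$, so $dP\ne0$ there. By Lemma~\ref{lem:ax}, the $\omega_i$ are linearly independent on this hypersurface. So $dP,\omega_1,\dots,\omega_n$ are independent covectors on the product. The $\omega_i$ cut out the tangent space of $\F$. Therefore the Jacobian of $\pi$ vanishes to order exactly one along $R_\nu$.
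\end{proof}

\begin{lemma}\label{lem:finite}
For almost all $\nu$, the map $\pi$ is \'etale at all other points of $\F$ over the geometric generic point of $\Sigma_\nu$.
\end{lemma}

\begin{proof}
Suppose that $\pi$ is not \'etale at $(x'_\nu,y'_\nu)\in\F(K_\nu)$ for almost all $\nu$, where $x'+y'=u$. We show that $y'=y$. Let $S'$ be the support of $y'$, put $z'=(x',\xi')$ with $\xi'=(y')^q$, and define $\omega'_i$ for $i\in S'$ as above. We claim that there is $\eta'\ne0$ such that
\begin{equation}\label{eq:second}
\eta'\cdot du=-\frac1q\sum_{i\in S'}\eta'_iy'_i\,\omega'_i\,,\qquad\sum_i\eta'_iy'_i=0\,.
\end{equation}
If $x'\in X_\sm$ and $S'=[n]$, then $P_{z'}(D')=0$, and the claim follows as in \eqref{eq:basic}. Otherwise the smallest conic subvariety $\Lambda'\subset\Lambda$ over $C$ that contains $z'$ has dimension less than $n$. It is smooth at $z'$, because its singular locus is conic. Given $\eta'$, put $v'_i=\eta'_iy'_i/(q\xi'_i)$ for $i\in S'$ and $v'_i=0$ otherwise. By counting dimensions, there is $\eta'\ne0$ such that $\eta'\cdot dx'+v'\cdot d\xi'$ vanishes on $T_{z'}\Lambda'$. The same substitution as before gives the first identity in \eqref{eq:second}. Evaluating at the tangent vector $(0,\xi')$ gives the second.

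In $\Omega^\flat$ we have $\eta\cdot du=\eta'\cdot du=0$, and $\rk(u)=n-1$. So we may scale $\eta'$ to equal $\eta$. Subtracting \eqref{eq:second} from \eqref{eq:basic} gives
\[
\sum_i\eta_iy_i\,\omega_i-\sum_{i\in S'}\eta_iy'_i\,\omega'_i=0\quad\text{in }\Omega_{K/C}\,.
\]
Let $E$ be the lattice of $(y,y'_{S'})$. Let $V\subset E\otimes\Q$ be the subspace of vectors both of whose blocks have coordinate sum zero. By Lemma~\ref{lem:ax}, $(\eta y,-(\eta y')_{S'})\in V\otimes K$. The first projection of $V$ is $H$, by \eqref{eq:span}. The second projection is injective, by Lemma~\ref{lem:generic}. Comparing dimensions, we get $S'=[n]$ and
\[
V=\{(Me,-e):e\in H\}\quad\text{for some }M\in\mathrm{GL}(H)\,.
\]

Put $w=\eta y=q\xi v$ and $w'=\eta y'$, so that $w'=M^{-1}w$. The entries of $w$ and $w'$ are nonzero linear forms in $v$ with coefficients in $C(z)$. If $(Me,-e)\in E$, then $y^{Me}(y')^{-e}\in C$, which reads
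\[
\eta^{e-Me}=\mathrm{const}\cdot(w')^e\,w^{-Me}\,.
\]
This holds at the generic point $[\tau]$, hence on all of $T_z\Lambda$. Lemma~\ref{lem:adm}(3) gives $Me=e$. So $M$ is the identity, $w'=w$, and $y'=y$.
\end{proof}

\begin{lemma}\label{lem:infinite}
For almost all $\nu$, no critical point tends to infinity as the data tend to a general point of $\Sigma_\nu$.
\end{lemma}

\begin{proof}
Fix $\nu$, and take local coordinates $(t,w)$ near a general point of $\Sigma=\{t=0\}$. The critical points are Puiseux series in $t$ with coefficients holomorphic in $w$. Suppose that one of them has $y'=t^{-\alpha}(\zeta+o(1))$ with $\alpha>0$ and $\zeta\ne0$. Then $[\zeta]$ lies in the set $X_\infty$ of points of $X$ at infinity, which has dimension at most $n-2$.

The critical value $s=\sum_i(y'_i)^p$ satisfies $ds=p\,(y')^q\cdot du$, and this form has a pole. Whether or not $s$ is bounded, the derivatives of $s$ in $w$ have smaller pole order than $ds$. So the leading term of $ds$ is a multiple of $dt$, and $\zeta^q$ is proportional to $\eta$. Normalize $\eta_1=\zeta_1=1$. Then $\eta=\zeta^q$ and $\zeta\in K_\nu^n$.

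If this happens for almost all $\nu$, apply Lemma~\ref{lem:ax} to $(y_1,\dots,y_n,\zeta_2,\dots,\zeta_n)$. A relation $\xi^e\eta^{e'}\in C$ forces $e'=0$ by Lemma~\ref{lem:adm}(3), and then $e=0$. So the lattice is zero. Since the entries of $\eta$ lie in $C(z,y)$, we get
\[
\td_CC(z,y,\zeta)\ge(n-1)+(2n-1)=3n-2\,.
\]
But this transcendence degree is at most $(2n-1)+\dim X_\infty\le3n-3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fold}]
For almost all $\nu$, every critical point has a limit in $\F$ over a general point of $\Sigma_\nu$, by Lemma~\ref{lem:infinite}. By Lemma~\ref{lem:finite}, $\pi$ is \'etale at all these limits except one, which lies on $R_\nu$. By Lemma~\ref{lem:simple}, exactly two critical points tend to that limit, and the local monodromy exchanges them. So the sequence did not consist of counterexamples.
\end{proof}

\subsection{Generation by transpositions}

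The branch locus may have other components, coming from the singularities of $X$ or from infinity. The next lemma lets us ignore them.

\begin{lemma}\label{lem:connected}
Let $h\colon Y\to\PP^n$ be a finite surjective morphism with $Y$ irreducible. Suppose that an irreducible projective curve $\Gamma\subset\PP^n$ has a lift $\sigma\colon\Gamma\to Y$ such that $h$ is \'etale along $\sigma(\Gamma)$. Then $\deg h=1$.
\end{lemma}

\begin{proof}
The theorem of Fulton and Hansen \cite{FH} states that if an irreducible projective variety maps to $\PP^n\times\PP^n$ with image of dimension greater than $n$, then the preimage of the diagonal is connected. Applied to $Y\times\Gamma$, it shows that $h^{-1}(\Gamma)$ is connected. The subset $\sigma(\Gamma)$ is open and closed in $h^{-1}(\Gamma)$, so the two are equal. Thus $h$ has a fibre consisting of one \'etale point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
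Take $q$ large enough for Lemma~\ref{lem:nonzero} and Proposition~\ref{prop:fold}. Every component $\F_j$ then dominates $\C^n$. Call two critical points equivalent if they are equal or if their transposition lies in $G$. This equivalence relation is $G$-invariant, and $G$ contains the symmetric group of each class. We must show that the critical points on $\F_j$ form a single class.

The action of $G$ on the classes in $\F_j$ corresponds to a field between $\C(u)$ and $\C(\F_j)$. Let $h\colon Y\to\PP^n$ be the normalization of $\PP^n$ in this field. Its degree is the number of classes. We construct a curve as in Lemma~\ref{lem:connected}.

Fix a general $x\in X$. The fibre $\F_x=\{y:v\cdot y^q=0\text{ for all }v\in T_x\}$ is a cone of dimension $c$. If $c=1$, it is a union of lines. If $c\ge2$, then $T_x$ contains no $\varepsilon_i$, so the Jacobian criterion shows that $\F_x$ is smooth where at most one $y_i$ vanishes. By Lemma~\ref{lem:adm}(1), the remaining locus has codimension two. Being a complete intersection, $\F_x$ is then normal, and being a cone, it is irreducible. Hence $\kappa=1$ for $c\ge2$.

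Let $\Phi\subset\PP^n$ be the closure of the translate by $x$ of a component of $\F_x$ belonging to $\F_j$. It is smooth in codimension one. Cutting it with $c-1$ general hyperplanes gives a smooth irreducible curve $\Gamma$. The map $u\mapsto(x,u-x)$, followed by $\F_j\dashrightarrow Y$, extends to a lift $\sigma\colon\Gamma\to Y$.

We show that $h$ is \'etale at $\sigma(b)$ for each $b\in\Gamma$. For this it suffices to find a holomorphic section of $\pi$, defined near $b$ off a hypersurface, that agrees with $u\mapsto(x,u-x)$ on $\Gamma$. Such a section induces a local section of $h$, which extends across the hypersurface because $h$ is finite. As $Y$ is normal, $h$ is then a local isomorphism at $\sigma(b)$. There are four cases.

\emph{(a) The point $b\ne x$ is affine and $P_z(D)\ne0$ at $(x,b-x)$.} Then $\pi$ is \'etale and has a local section.

\emph{(b) The point $b\ne x$ is affine and $P_z(D)=0$.} Since $x$ and $\Gamma$ are general, $(x,b-x)$ is a general point of a divisor $R$ as in Proposition~\ref{prop:fold}. The local monodromy at $b$ is a transposition, so it fixes every class. Hence $h$ is \'etale over $b$.

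\emph{(c) The point $b$ equals $x$.} This occurs only if $c=1$. Choose a local holomorphic $q$-th root $y(x')$ of a normal vector at $x'\in X$, with $y(x)$ spanning the given line. By Lemma~\ref{lem:nonzero}, $Q_x(D)\ne0$, which says that $\xi\cdot y\ne0$. So $y(x)\notin T_x$, and $(x',t)\mapsto x'+ty(x')$ is a local isomorphism at $(x,0)$. Its inverse gives the section.

\emph{(d) The point $b=[0:y]$ lies at infinity.} Here $(x,y)$ is a general point of $\F_j$. Let $X^*\subset\C^{n+1}$ be the closure of the set of vectors $\hat\xi=(-x'\cdot\xi,\xi)$ with $(x',\xi)\in\Lambda$. It is the dual of the cone over the projective closure of $X$. The variety
\[
\mathcal M=\{(\hat x,\hat\xi,y):\hat\xi\in X^*_\sm,\ \hat x\perp T_{\hat\xi}X^*,\ y^q=\xi\}
\]
is smooth of dimension $n+1$ at $(0,\hat\xi,y)$. Its tangent space there is $T^\perp\oplus T$, where $T=T_{\hat\xi}X^*$. Since $T\perp(1,x)$, dropping the first coordinate gives an isomorphism $w\mapsto\bar w$ from $T$ to $V_z$. The map $\psi=\hat x+(0,y)$ from $\mathcal M$ to $\C^{n+1}$ has differential
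\[
(v,w)\longmapsto v+(0,D^{-1}\bar w)\,.
\]
A vector in the kernel has $\bar w$ in the radical of $D^{-1}|_{V_z}$. By Lemma~\ref{lem:nonzero}, $\psi$ is a local isomorphism. By biduality, a point of $\mathcal M$ with $\hat x=(x_0,\bar x)$ and $x_0\ne0$ gives the point $(\bar x/x_0,y/x_0)$ of $\F$, which lies over $[\psi]\in\PP^n$. So $\psi^{-1}$, restricted to an affine chart, gives a section of $\pi$ near $b$ off the hyperplane at infinity. It agrees with the given one on $\Gamma$, since $\mathcal M$ contains the points with $\hat x=t(1,x)$ and $y\in\F_x$ near the given $y$.

Lemma~\ref{lem:connected} now gives $\deg h=1$.
\end{proof}

\section{The algebraic degree of the optimal solution}\label{sec:optimal}

We first check that the symmetric groups in Theorem~\ref{thm:main} are large.

\begin{proposition}\label{prop:lower}
In Theorem~\ref{thm:main}, if $\kappa=1$ then $N\ge p-2$.
\end{proposition}

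\begin{proof}
Fix general $u_2,\dots,u_n$. Let $\Gamma$ be the smooth projective model, possibly disconnected, of the curve $\{x_l+y_l=u_l,\ l\ge2\}$ in $\F$. The $q$-th roots of unity $\zeta$ act on $\Gamma$ by $y_1\mapsto\zeta y_1$, and the action is generically free. The function $x_1$ is invariant, and it is not constant because $\partial P_z/\partial D_1\ne0$. So it has degree at least $q$. Each function $x_1+\zeta y_1$ has degree $N$. At a pole of $x_1$, all but at most one of these $q$ functions have a pole of at least the same order. Hence $qN\ge(q-1)q$.
\end{proof}

Thin sets are meant in the sense of Serre \cite[Chapter~3]{Serre}. Their integer points have density zero.

\begin{corollary}\label{cor:hilbert}
Let $X$ and $\lambda$ be defined over $\Q$, and suppose that Theorem~\ref{thm:main} or~\ref{thm:weights} applies with $\kappa=1$. For all $u\in\Q^n$ outside a thin set, each critical point generates a number field of degree exactly $N$, whose Galois closure has group $S_N$. If $N\ge5$, no critical point is expressible by radicals, or defined over a tower of extensions of degrees less than $N$.
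\end{corollary}

\begin{proof}
The Galois group over $\Q(u)$ contains $G=S_N$, so Hilbert's irreducibility theorem applies \cite[Proposition~3.3.5]{Serre}. The statement on towers holds because $S_N$ has Galois width $N$ for $N\ge5$ \cite{Duff}.
\end{proof}

For such data, this applies to every optimal solution of \eqref{eq:problem} that is a smooth point of $X$, with suitable signs in $\lambda$ if $p$ is odd. In low-rank approximation the optimum is smooth.

\begin{corollary}\label{cor:lowrank}
Let $1\le r<a\le b$, and consider approximation of $a\times b$ matrices by matrices of rank at most $r$.
\begin{enumerate}
\item For the Frobenius norm with general weights, $G=S_N$.
\item Let $r\le a-2$, and let $p$ be large in terms of $a$ and $b$. For every rational matrix outside a thin set, the entries of each best approximation in the entrywise $p$-norm generate a field of some degree $N\ge p-2$ with Galois group $S_N$. In particular, the best approximation is not expressible by radicals. For even $p$ we have $N=\deg_p(X)$.
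\end{enumerate}
\end{corollary}

\begin{proof}
The entries of an $(r+1)$-minor form a minimal algebraically dependent set on $X$, so they lie in the same factor of any product decomposition. Any two entries lie in such a minor. Thus $X$ is indecomposable, and (1) follows from Theorem~\ref{thm:weights}.

A general tangent space is $\{V:K^\top VL=0\}$, where $K$ and $L$ are general with $a-r$ and $b-r$ columns. Let $B,B'$ be linearly independent matrices. As the vectors $k,l$ vary, the pairs $(k^\top Bl,k^\top B'l)$ span $\C^2$. If $r\le a-2$, then $K$ and $L$ have at least two columns, so $K^\top BL$ and $K^\top B'L$ are independent. Hence $X$ is admissible, of codimension at least four.

Let $u$ have rank greater than $r$. A best approximation has rank exactly $r$, since otherwise one could correct an entry. So it is a smooth point of $X$, and it is critical for one of the finitely many weights $\lambda\in\{\pm1\}^{ab}$. For even $p$ one may take $\lambda=(1,\dots,1)$. Now apply Theorem~\ref{thm:main}, Proposition~\ref{prop:lower} and Corollary~\ref{cor:hilbert}.
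\end{proof}

\begin{example}\label{ex:sphere}
The hypersurface $x_1^p+\dots+x_n^p=1$ is admissible, because its gradient is proportional to $x^q$ and it dominates $\PP^{n-1}$. One component of $\F$ is given by $y=tx$. On it the critical equations read $u=(1+t)x$ and $(1+t)^p=\sum_iu_i^p$. So $G$ acts on these $p$ critical points as a cyclic group. This shows that $p_0(n,d)>d$ for all $d\ge3$, and that Theorem~\ref{thm:weights} can fail for special weights at every $p\ge3$.
\end{example}

We do not know an explicit value of $p_0(n,d)$. We also do not know the group for large $p$ and fixed weights when $X$ is not admissible, for instance when $X$ is the determinantal hypersurface.

\end{document}
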